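\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\CatEx}{\mathrm{Cat}_\infty^{\mathrm{Ex}}}
\newcommand{\FunEx}{\operatorname{Fun}^{\mathrm{Ex}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ft}{\widetilde{F}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Idem}{Idem}
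\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof of the Fundamental Theorem\\ of Localizing Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Saunier's Bass--Heller--Swan decomposition for
Verdier-localizing invariants of stable $\infty$-categories, and hence for
Karoubi-localizing ones. Polynomials and Laurent polynomials over a stable
$\infty$-category are obtained from representations of the Kronecker quiver by
inverting one arrow or both. The decomposition follows from this and from the
vanishing of one mapping spectrum. The proof uses no projective bundle formula,
no nilpotent endomorphisms and no Ind-completions.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
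\section{Introduction}

The K-groups of a ring of Laurent polynomials are given by the formula
\[
  K_n(R[t,t^{-1}])\cong K_n(R)\oplus K_{n-1}(R)\oplus N_+K_n(R)\oplus N_-K_n(R),
\]
in which $N_\pm K_n(R)$ is the cokernel of $K_n(R)\to K_n(R[t^{\pm1}])$. This
is the fundamental theorem of algebraic K-theory. It is due to Bass, Heller and
Swan in low degrees \cite{BHS,Bass} and to Quillen in higher degrees
\cite{Grayson}. There are versions for schemes \cite{TT}, spaces \cite{HKVWW},
additive categories \cite{LS} and connective ring spectra \cite{FO}, and for
localizing invariants other than K-theory \cite{Tabuada,CK}.

Saunier \cite{Saunier} established the formula for every Verdier-localizing
invariant and every idempotent-complete stable $\infty$-category. He follows
the classical plan, which is to glue a projective line from two affine lines
and then compute its invariants. The computation \cite[\S4.2]{Saunier} is the
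hard part. It needs twisting functors, a finiteness theorem for global sections
and a vanishing theorem, proved by compactness arguments with mapping
telescopes.

Two other approaches are now available. Kirstein and Kremer \cite{KK} prove a
twisted formula for Karoubi-localizing invariants. They apply the theorem of
Land and Tamme on pushouts \cite{LT}, decompose the resulting kernel into two
categories of nilpotent endomorphisms, and prove a second theorem relating
these to polynomials. Calm\`es et al.\ prove a circle decomposition theorem for
Verdier-localizing functors of Poincar\'e $\infty$-categories
\cite[Theorem~D]{HermKIV}.\footnote{We know \cite{HermKIV} only from its
introduction, which says that the proof and discussion of this theorem occupy a
substantial part of that paper. We have not compared the two arguments in
detail, and they may share ideas.}

Our purpose is to give a simpler proof of Saunier's theorem. We start from a
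category whose invariants are evident and obtain the two affine lines as its
quotients. These quotients are recognized from their universal properties. So
we have nothing to glue, we need no theorem on pushouts, and we never have to
say which objects lie in the kernels. We do not treat the twisted or hermitian
variants.

\medskip
\noindent\textbf{Notations and conventions.}
We use the language of \cite{HTT}. We write $\CatEx$ for the $\infty$-category
of small stable $\infty$-categories and exact functors, $\Idem$ for idempotent
completion and $\hom$ for mapping spectra. A full stable subcategory is
\emph{thick} if it is closed under retracts in the ambient category, and
$\langle S\rangle$ is the smallest thick subcategory containing a set of
objects $S$. The one-object categories $S^1_+$, $S^1_-$ and $S^1$ have as
morphisms the powers $t^n$ with $n\geq0$, $n\leq0$ and $n\in\mathbb{Z}$
respectively.

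\medskip
\noindent\textbf{Main results.}
We keep the terminology of \cite{Saunier}, but allow any stable target.

\begin{defi}
A \emph{Verdier sequence} is a fiber sequence in $\CatEx$ which is also a
cofiber sequence. A \emph{Karoubi sequence} is a sequence whose idempotent
completion is a fiber and cofiber sequence of idempotent-complete stable
$\infty$-categories. Let $\Ecal$ be stable. A functor $F:\CatEx\to\Ecal$ with
$F(0)\simeq0$ is \emph{Verdier-localizing}, respectively
\emph{Karoubi-localizing}, if it takes sequences of the corresponding kind to
fiber sequences.
\end{defi}

\begin{defi}\label{DefTensor}
Let $J$ be a small $\infty$-category and let $\Ccal\in\CatEx$. The
\emph{semi-exact tensoring} is the stable $\infty$-category $J\otimes\Ccal$,
equipped with a functor $L:J\to\FunEx(\Ccal,J\otimes\Ccal)$, $j\mapsto L_j$,
such that
\begin{equation}\label{UP}
  \FunEx(J\otimes\Ccal,\Dcal)\longrightarrow\Fun(J,\FunEx(\Ccal,\Dcal)),
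  \qquad H\longmapsto HL,
\end{equation}
is an equivalence for all $\Dcal\in\CatEx$.
\end{defi}

The tensoring exists by \cite[5.3.6.2]{HTT} and is functorial in both
variables, and $*\otimes\Ccal\simeq\Ccal$. One thinks of $S^1_\pm\otimes\Ccal$
as $\Ccal[t^{\pm1}]$, with one sign at a time, and of $S^1\otimes\Ccal$ as
$\Ccal[t,t^{-1}]$. The \emph{nil-terms} are
\[
  N_\pm F(\Ccal)=\cofib\big(F(\Ccal)\to F(S^1_\pm\otimes\Ccal)\big).
\]
They are equivalent to each other because $S^1_+\cong S^1_-$.

\begin{thm}[Saunier]\label{Main}
Let $F:\CatEx\to\Ecal$ be Verdier-localizing and let $\Ccal\in\CatEx$ be
idempotent complete. There is an equivalence, natural in $F$ and $\Ccal$,
\[
  F(S^1\otimes\Ccal)\simeq
  F(\Ccal)\oplus\Sigma F(\Ccal)\oplus N_+F(\Ccal)\oplus N_-F(\Ccal).
\]
\end{thm}

\begin{thm}[Saunier]\label{Main2}
If $F$ is Karoubi-localizing, the same formula holds for every
$\Ccal\in\CatEx$, and $S^1\otimes\Ccal$ may be replaced by
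$S^1\hat\otimes\,\Ccal=\Idem(S^1\otimes\Ccal)$.
\end{thm}

\noindent\textbf{Outline of the proof.}
Let $Q=(0\rightrightarrows1)$ be the Kronecker quiver, with arrows $a_+$ and
$a_-$. Inverting $a_\pm$ gives $S^1_\pm$, and inverting both gives $S^1$.
After tensoring with $\Ccal$, inverting $a_\pm$ amounts to killing its cofibers
$c_\pm X$, for $X\in\Ccal$. We have $\hom(c_+X,c_-Y)=0$, so killing the first
family does not change the thick subcategory generated by the second. This
gives a Mayer--Vietoris sequence. Once a constant summand $F(\Ccal)$ is
removed, it reads
\[
  F(\Ccal)\longrightarrow N_+F(\Ccal)\oplus N_-F(\Ccal)\longrightarrow
  F(S^1\otimes\Ccal)/F(\Ccal).
\]
Each of $c_+$ and $c_-$ accounts for the whole first term. Since $c_\pm$ is
killed in $S^1_\pm\otimes\Ccal$, the first map is zero.

Several of these ideas come from earlier work. Over a field, representations of
$Q$ are derived equivalent to sheaves on $\mathbb{P}^1$ by Beilinson
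\cite{Beilinson}, and the $c_\pm X$ correspond to skyscrapers at the two poles.
We use this only as a guide. Inverting arrows of a quiver is classical in the
theory of universal localization \cite{Schofield}. Proving Mayer--Vietoris by
comparing kernels is the method of \cite{TT}, and the final splitting is also
modelled on the one there. The closest precedent we know is \cite{KK}. For the
trivial twist, the Land--Tamme lax pullback used there is the category of
representations of $Q$, and our vanishing of $\hom(c_+X,c_-Y)$ corresponds to
the orthogonality of their two Nil-categories. The saving comes from
recognizing this category as $Q\otimes\Ccal$ and inverting the arrows one at a
time.

\medskip
\noindent\textbf{Organisation of the article.}
Section~\ref{SecTensor} describes $Q\otimes\Ccal$. Section~\ref{SecVerdier}
recalls the basic properties of Verdier quotients. Section~\ref{SecSquare}
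establishes the Mayer--Vietoris square and computes its initial corner, and
Section~\ref{SecMain} concludes. No result of \cite{Saunier} is used in the
proofs of the two theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tensoring by the Kronecker quiver}\label{SecTensor}

Let $Q$ be the category with objects $0,1$ and two non-identity arrows
$a_+,a_-:0\to1$. Fix $\Ccal\in\CatEx$ and put
\[
  \Pcal=\Fun(Q^{\op},\Ccal).
\]
An object $M$ of $\Pcal$ is a pair of maps
$a_+^*,a_-^*:M_1\rightrightarrows M_0$. Limits and colimits are computed
pointwise, so $\Pcal$ is stable, and it is idempotent complete if $\Ccal$ is.

For a finite set $I$, write $I\cdot X=\bigoplus_IX$. Evaluation
$\ev_j:\Pcal\to\Ccal$ has a left adjoint $L_j$, given by
$(L_jX)_k=Q(k,j)\cdot X$. Thus
\[
  L_0X=(0\rightrightarrows X),\qquad L_1X=(X\rightrightarrows X\oplus X),
\]
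where the structure maps of $L_1X$ are the two inclusions. The $L_j$ form a
functor $L:Q\to\FunEx(\Ccal,\Pcal)$. The following is an instance of a
standard description of tensors by finite categories, compare
\cite[\S6.5]{HermKI}.

\begin{prop}\label{Model}
The functor $L$ exhibits $\Pcal$ as $Q\otimes\Ccal$.
\end{prop}

\begin{proof}
We write down an inverse to \eqref{UP}. Given $G:Q\to\FunEx(\Ccal,\Dcal)$, set
\[
  \widehat G(M)=\int^{j\in Q}G_j(M_j).
\]
This coend is a colimit indexed by the twisted arrow category of $Q$, which is
a poset with four elements. Hence it exists, is exact in $M$, and is preserved
by exact functors. The Yoneda lemma in its coend form\footnote{For a diagram
$Y$ indexed by $J=Q$ or $Q^{\op}$, it says that
$\int^jJ(j,k)\cdot Y_j\simeq Y_k$, naturally in $Y$ and $k$. Indeed, by the end
formula for natural transformations \cite[Proposition~5.1]{GHN}, maps from the
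left side to an object $Z$ are transformations $J(-,k)\to\Map(Y_{(-)},Z)$.}
gives natural equivalences
\[
  \widehat G(L_kX)\simeq\int^jQ(j,k)\cdot G_jX\simeq G_kX,
  \qquad
  \Big(\int^jL_jM_j\Big)_k\simeq\int^jQ(k,j)\cdot M_j\simeq M_k.
\]
The first says that $\widehat GL\simeq G$. The second shows that
$\widehat{HL}(M)\simeq H(\int^jL_jM_j)\simeq H(M)$ for every exact functor
$H:\Pcal\to\Dcal$.
\end{proof}

For an arrow $f:j\to k$ of any small $\infty$-category $J$, define an exact
functor
\[
  c_f=\cofib(L_f:L_j\to L_k):\Ccal\longrightarrow J\otimes\Ccal.
\]
When $J=Q$ we abbreviate $c_{a_\pm}$ to $c_\pm:\Ccal\to\Pcal$. The next lemma
is the only calculation we need.

\begin{lmm}\label{Cones}
Let $X\in\Ccal$.
\begin{enumerate}
\item[(i)] We have $c_\pm X\simeq(X\rightrightarrows X)$, naturally in $X$,
  with $a_\pm^*=0$ and $a_\mp^*=\id$.
\item[(ii)] If $N\in\Pcal$ and $a_+^*:N_1\to N_0$ is invertible, then
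  $\hom(c_+X,N)=0$.
\end{enumerate}
\end{lmm}

\begin{proof}
The map $L_{a_\pm}:L_0X\to L_1X$ is $0\to X$ at the vertex $1$. At the vertex
$0$ it is the inclusion of the summand of $X\oplus X$ indexed by $a_\pm$. This
gives (i). By adjunction, $\hom(c_+X,N)$ is the fiber of the map
$\hom(X,N_1)\to\hom(X,N_0)$ induced by $a_+^*$. This gives (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Verdier quotients and inversion of arrows}\label{SecVerdier}

Let $S$ be a set of objects of $\Bcal\in\CatEx$. We call an exact functor
$p:\Bcal\to\Bcal'$ the \emph{quotient by $S$} if, for every $\Dcal\in\CatEx$,
restriction along $p$ identifies $\FunEx(\Bcal',\Dcal)$ with the full
subcategory of $\FunEx(\Bcal,\Dcal)$ of functors vanishing on $S$. Kernels of
exact functors are thick, so this is the universal property of the Verdier
quotient $\Bcal/\langle S\rangle$. We use three standard facts.

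\begin{enumerate}
\item[(V1)] If $p$ is the quotient by $S$, then $\ker p=\langle S\rangle$, and
  $\ker p\to\Bcal\to\Bcal'$ is a Verdier sequence.
\item[(V2)] If $p$ is the quotient by $S$ and $\hom(s,N)=0$ for all $s\in S$,
  then $\Map(M,N)\to\Map(pM,pN)$ is an equivalence for all $M\in\Bcal$.
\item[(V3)] An exact functor with a fully faithful left adjoint is the quotient
  by its kernel.
\end{enumerate}

For (V1) and (V3), see \cite[\S\S A.1--A.2]{HermKII}. Fact (V2) is a special
case of the formula
\[
  \Map(pM,pN)\simeq\colim_{Z\in\langle S\rangle_{/N}}\Map(M,\cofib(Z\to N))
\]
of \cite[Theorem~I.3.3]{NS}: under the hypothesis, $0\to N$ is a terminal
object of the indexing category.

\begin{lmm}\label{Invert}
Let $q:J\to J'$ be the $\infty$-categorical localization at an arrow $f$. Then
$q\otimes\Ccal$ is the quotient by the objects $c_fX$, for $X\in\Ccal$.
\end{lmm}

\begin{proof}
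Under \eqref{UP}, restriction along $q\otimes\Ccal$ becomes restriction along
$q$. It is therefore fully faithful, and its image consists of those $H$ for
which $HL_f$ is invertible. As $H$ is exact, this means that $H(c_fX)=0$ for
all $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Kronecker square}\label{SecSquare}

In this section $F:\CatEx\to\Ecal$ is Verdier-localizing.

\subsection{A square of localizations}

Define $q_\pm:Q\to S^1_\pm$ by $q_\pm(a_\pm)=1$ and $q_\pm(a_\mp)=t^{\pm1}$.
As functors to $S^1$, they send $(a_+,a_-)$ to $(1,t)$ and to $(t^{-1},1)$
respectively. So they are isomorphic, by the transformation with components $1$
at the vertex $0$ and $t^{-1}$ at the vertex $1$. If we take $0$ as the base
point of $Q$, the left square below is thus a commutative square of pointed
categories. Tensoring it with $\Ccal$ and using Proposition~\ref{Model} gives
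the right square.
\begin{equation}\label{Square}
\begin{tikzcd}
  Q\arrow[r,"q_-"]\arrow[d,"q_+"'] & S^1_-\arrow[d] &&
  \Pcal\arrow[r,"p_-"]\arrow[d,"p_+"'] & S^1_-\otimes\Ccal\arrow[d,"T_-"]\\
  S^1_+\arrow[r] & S^1 &&
  S^1_+\otimes\Ccal\arrow[r,"T_+"'] & S^1\otimes\Ccal
\end{tikzcd}
\end{equation}

\begin{lmm}\label{Quotients}
The functor $p_\pm$ is the quotient by the objects $c_\pm X$, and $T_+$ is the
quotient by the objects $p_+c_-X$, where $X$ ranges over $\Ccal$.
\end{lmm}

\begin{proof}
A one-dimensional simplicial set is categorically equivalent to the nerve of
the free category it generates \cite[\S1.5.7]{Kerodon}. Hence, as
$\infty$-categories,
\[
  Q\simeq\Delta^1\sqcup_{\partial\Delta^1}\Delta^1,\qquad
  S^1_\pm\simeq\Delta^1\sqcup_{\partial\Delta^1}\Delta^0,
\]
and $q_\pm$ is the pushout of the localization $\Delta^1\to\Delta^0$ along
$a_\pm$. So $q_\pm$ is the localization at $a_\pm$. The localization of $S^1_+$
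at $t$ inverts every arrow, so it is the homotopy type of
$\Delta^1/\partial\Delta^1$, namely $S^1$. Now apply Lemma~\ref{Invert}, noting
that $c_t\simeq p_+c_-$ because $t=q_+(a_-)$.
\end{proof}

\begin{prop}\label{MV}
If $\Ccal$ is idempotent complete, then $p_+$ restricts to an equivalence
$\ker p_-\simeq\ker T_+$, and $F$ takes the right square of \eqref{Square} to a
cartesian square.
\end{prop}

\begin{proof}
Put $\Acal=\ker p_-$. By Lemma~\ref{Quotients} and (V1),
\[
  \Acal=\langle c_-X:X\in\Ccal\rangle,\qquad
  \ker T_+=\langle p_+c_-X:X\in\Ccal\rangle.
\]
The objects of $\Pcal$ on which $a_+^*$ is invertible form a thick subcategory.
It contains each $c_-X$ by Lemma~\ref{Cones}(i), so it contains $\Acal$. By
Lemma~\ref{Cones}(ii) and (V2), $p_+$ is therefore fully faithful on $\Acal$.

Since $\Acal$ is thick in the idempotent-complete category $\Pcal$, it is
idempotent complete. Its essential image under the fully faithful exact functor
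$p_+|_\Acal$ is then closed under retracts, hence thick. This image lies in
$\ker T_+$ and contains the generators $p_+c_-X$, so it equals $\ker T_+$.

By (V1), the fibers of $F(p_-)$ and $F(T_+)$ are $F(\Acal)$ and $F(\ker T_+)$.
The induced map between them is an equivalence by what precedes. As $\Ecal$ is
stable, the square is cartesian.
\end{proof}

\subsection{Calculation of the initial corner}

For a category $J$ with a base point, put
\[
  \Ft(J)=\cofib\big(F(\Ccal)\to F(J\otimes\Ccal)\big).
\]
This is a functor of the pointed category $J$, and
$\Ft(S^1_\pm)=N_\pm F(\Ccal)$. The retraction $J\to *$ gives a splitting
\begin{equation}\label{Split}
  F(J\otimes\Ccal)\simeq F(\Ccal)\oplus\Ft(J).
\end{equation}

\begin{prop}\label{Corner}
There is an equivalence $\Ft(Q)\simeq F(\Ccal)$, and both maps
$\Ft(q_\pm):\Ft(Q)\to N_\pm F(\Ccal)$ are null.
\end{prop}

\begin{proof}
The base point of $Q$ induces $L_0:\Ccal\to\Pcal$, which is an equivalence onto
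the kernel of $\ev_1$. The left adjoint $L_1$ of $\ev_1$ is fully faithful,
since the unit $X\to(L_1X)_1$ is the identity. By (V3) and (V1),
\[
  \Ccal\xrightarrow{\ L_0\ }\Pcal\xrightarrow{\ \ev_1\ }\Ccal
\]
is a Verdier sequence, so $\ev_1$ induces an equivalence
$\Ft(Q)\simeq F(\Ccal)$. Lemma~\ref{Cones}(i) gives $\ev_1c_\pm\simeq\id$.
Hence both composites
\[
  \gamma_\pm:F(\Ccal)\xrightarrow{\ F(c_\pm)\ }F(\Pcal)\longrightarrow\Ft(Q)
\]
are equivalences. But $p_\pm c_\pm=0$ by Lemma~\ref{Quotients}, so
$\Ft(q_\pm)\circ\gamma_\pm$ is null. Therefore $\Ft(q_\pm)$ is null.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Fundamental Theorem and some consequences}\label{SecMain}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{Main}]
Apply $\Ft$ to the left square of \eqref{Square}. The result is the cofiber of
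a map from the constant square on $F(\Ccal)$ to the cartesian square of
Proposition~\ref{MV}, so it is cartesian. We obtain a cofiber sequence
\[
  \Ft(Q)\longrightarrow N_+F(\Ccal)\oplus N_-F(\Ccal)\longrightarrow\Ft(S^1).
\]
By Proposition~\ref{Corner}, the first term is $F(\Ccal)$ and the first map is
null. Thus
\[
  \Ft(S^1)\simeq\Sigma F(\Ccal)\oplus N_+F(\Ccal)\oplus N_-F(\Ccal),
\]
and \eqref{Split} gives the formula.

The square \eqref{Square}, the splitting \eqref{Split} and the functors $c_\pm$
are natural in $\Ccal$. So is the factorization of $p_\pm c_\pm$ through the
zero category, which is unique up to contractible choice. The cofiber sequence,
the equivalences $\gamma_\pm$ and the nullhomotopies are obtained by applying
$F$ to these data. The decomposition is therefore natural in $F$ and $\Ccal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Verdier sequences are Karoubi sequences \cite[\S A.3]{HermKII}, so $F$ is
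Verdier-localizing. It also inverts $\Bcal\to\Idem\Bcal$ for every
$\Bcal\in\CatEx$, because $\Bcal\to\Idem\Bcal\to0$ is a Karoubi sequence. By
\eqref{UP}, the map $J\otimes\Ccal\to J\otimes\Idem\Ccal$ induces an
equivalence on exact functors into any idempotent-complete $\Dcal$. It
therefore becomes an equivalence after idempotent completion, and
\[
  F(\Idem(J\otimes\Ccal))\simeq F(J\otimes\Ccal)\simeq F(J\otimes\Idem\Ccal)
\]
naturally in $J$. Now apply Theorem~\ref{Main} to $\Idem\Ccal$.
\end{proof}

\subsection{Ring spectra, nil-terms and the role of idempotents}

For a ring spectrum $R$, the idempotent completions of $S^1_+\otimes\Perf(R)$
and $S^1\otimes\Perf(R)$ are $\Perf(R[t])$ and $\Perf(R[t,t^{-1}])$.
Theorem~\ref{Main2} then yields the formulas for non-connective K-theory of
ring spectra and of spaces, and for $\mathrm{THH}$ and $\mathrm{TC}$, as
explained in \cite[\S5]{Saunier}. We end with two remarks on the proof.

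\begin{rmq}
The usual relation between nil-terms and the category $\Nil(\Ccal)=\ker T_+$
follows from the argument. Under the hypotheses of Theorem~\ref{Main},
Propositions~\ref{MV} and~\ref{Corner} give
\[
  F(\Nil(\Ccal))\simeq\fib F(p_-)\simeq\fib\Ft(q_-)
  \simeq F(\Ccal)\oplus\Omega N_-F(\Ccal).
\]
\end{rmq}

\begin{rmq}
Idempotent completeness was used once, to see that $p_+(\Acal)$ is closed under
retracts. It cannot be dropped from Theorem~\ref{Main}. Take for $F$ connective
K-theory, and let $\Ccal\subset\Perf(\mathbb{F}_2)$ be the dense subcategory of
complexes of Euler characteristic zero. The cofinality theorem says that the
inclusion of a dense stable subcategory is injective on $K_0$ and bijective on
higher K-groups. So $K_0(\Ccal)$, $K_1(\Ccal)$ and
$K_1(S^1_\pm\otimes\Ccal)\cong K_1(\mathbb{F}_2[t])$ all vanish, and the right
side of the formula has trivial $\pi_1$. On the left side,
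$K_1(S^1\otimes\Ccal)\cong K_1(\mathbb{F}_2[t,t^{-1}])\cong\mathbb{Z}$.
\end{rmq}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
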